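# Hilbert schemes of points on cyclic quotient singularities and the failure of S-duality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This section explains the question, recalls what is known about it, and gives the plan of the paper.

### 1.1. The question and its background

For a complex quasi-projective surface $S$, put
$$Z_S(q)=\sum_{n\ge0}\chi(\mathrm{Hilb}^n(S))\,q^n .$$
If $S$ is smooth, Göttsche's formula [4] shows that $Z_S$ is a modular form up to a fractional power of $q$. This is the rank one case of the S-duality conjecture of Vafa and Witten [15]. Toda [14, §1.1] stated the expectation that modularity persists on singular surfaces, and proved it for singularities of type $A$. Gyenge, Némethi and Szendrői [5, 7] found a Lie theoretic formula for the simple singularities and proved it in types $A$ and $D$. Nakajima [11] settled type $E$. So S-duality holds for all Gorenstein quotient singularities.

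For the remaining quotient singularities, the closest earlier result is due to Gyenge [5, 6]. He wrote the series of the cyclic quotient of type $(p,1)$ as a coefficient of an expression built from continued fractions. That expression does not decide modularity.

We treat all cyclic quotient singularities. We compute the series by a recursion with positive coefficients and derive a Hardy–Ramanujan formula. We then prove that **S-duality fails for all but finitely many non-Gorenstein cyclic quotient singularities**. It also fails for the smallest one, the cone over the twisted cubic. The obstruction is the transcendence of one coefficient in the expansion of $\log Z_S$ at $q=1$. We do not exclude a finite set of exceptions, and non-abelian quotients are not treated.

Several tools are borrowed. Testing modularity by the expansion at $q=1$ follows Zagier [17]. Slowly varying recursions were used for partition asymptotics by Holroyd, Liggett and Romik [8] and by Kane and Rhoades [10]. Our coefficient is a quantum period of a mirror curve in the sense of [1], and its integrand has the shape of the second order Bohr–Sommerfeld term [2]. Periods of a curve also appear in the conjectural asymptotics of [3]. The step specific to our problem is that the endpoints of the path of integration differ by a torsion point. This makes Wüstholz's theorem on closed periods applicable.

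### 1.2. The structure of the paper

- **Section 2** fixes notation and states the results that we quote.
- **Section 3** contains the main theorems and their consequences for S-duality.
- **Section 4** proves the recursion.
- **Section 5** introduces a curve and two of its periods, $\alpha$ and $\alpha_0$.
- **Section 6** proves the asymptotic formulas, in which $\alpha$ appears.
- **Sections 7 and 8** estimate $\alpha_0$ and $\alpha$.
- **Section 9** compares the two numbers and completes the proof.

## 2. Preliminaries

Here we collect the toric geometry and the transcendence theory used later.

### 2.1. Cyclic quotient singularities

Let $0<k<p$ be coprime, and let $0<k'<p$ be the inverse of $k$ modulo $p$. The surface $X=X(p,k)$ is the quotient of $\mathbb C^2$ by $(x_1,x_2)\mapsto(\zeta x_1,\zeta^kx_2)$, where $\zeta^p=1$. It is Gorenstein exactly when $k=p-1$, and it is then of type $A_{p-1}$. Write $p/k=[c_1,\dots,c_r]$ for the Hirzebruch–Jung continued fraction, so that $\operatorname{mult}X=2+\sum(c_i-2)$.

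Put $\Lambda=\{(a,b)\in\mathbb Z^2:a\equiv kb \bmod p\}$, and identify $(a,b)$ with the monomial $x^ay^b$. Let $a_b\in[0,p)$ be the residue of $kb$. Define
$$U=x^p,\qquad V=y^p,\qquad \mathcal S=\{U\}\cup\{x^{a_b}y^b:1\le b\le p\},\qquad F=\sum_{m\in\mathcal S}m .$$
Note that $V\in\mathcal S$. Exchanging $x$ and $y$ replaces $k$ by $k'$.

The *Hirzebruch–Jung polygon* is the union of the compact edges of the convex hull of $(\Lambda\cap\mathbb N^2)\setminus\{0\}$. Its lattice points $m_0=U,\ m_1=x^ky,\ \dots,\ m_{r+1}=V$ lie in $\mathcal S$. Two consecutive ones form a positively oriented basis of $\Lambda$, and $m_{i-1}m_{i+1}=m_i^{c_i}$. For these facts, and for the duality used next, see [12].

Define integers $l,l',J$ by
$$kk'=lp+1,\qquad (p-k)(p-k')=l'p+1,\qquad J=2p-k-k' .$$
Then $l=p-J+l'\ge0$.

**Lemma 2.1.** *Let $k\ne p-1$. Then $l'\ge1$ and $r\le(p-1)/2$. If $l'\le3$, then $\operatorname{mult}X\le5$ and $r=J/l'+O(1)$.*

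*Proof.* The continuant $p=K(c_1,\dots,c_r)$ increases with each $c_i$. It equals $r+1+i(r+1-i)\ge2r+1$ when $c_i=3$ and all other entries are $2$. This bounds $r$.

Write $p/(p-k)=[d_1,\dots,d_s]$, with $s\ge2$. Then
$$p-k=K(d_2,\dots,d_s),\quad p-k'=K(d_1,\dots,d_{s-1}),\quad l'=K(d_2,\dots,d_{s-1}).$$
Riemenschneider duality gives $r=1+\sum(d_i-2)$ and $\operatorname{mult}X=s+1$. If $l'\le3$, then $(d_2,\dots,d_{s-1})$ is empty, $(2)$, $(3)$ or $(2,2)$. Hence $s\le4$, $J=l'(d_1+d_s)+O(1)$ and $r=d_1+d_s+O(1)$. ∎

### 2.2. Modular series and periods

We call a power series $Z(q)$ *modular* if, for some $c\in\mathbb Q$, the function $q^cZ(q)$ is a meromorphic modular form for a finite index subgroup of $\mathrm{SL}(2,\mathbb Z)$. Any real weight and any unitary multiplier are allowed, and meromorphy at the cusps is required. The Fourier expansion at the cusp $0$ then gives, as $t\to0^+$,
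$$\log Z(e^{-t})=\frac{\mathrm{const}}t+\mathrm{const}\cdot\log t+\mathrm{const}+ct+o(t).\tag{2.1}$$
So the coefficient of $t$ is rational.

**Theorem 2.2** (Wüstholz [16]; see [9, §1.1]). *On a smooth projective curve over $\overline{\mathbb Q}$, the integral of a rational differential defined over $\overline{\mathbb Q}$ along a closed cycle avoiding its poles is zero or transcendental.*

**Theorem 2.3** (Schneider [13]; see [9, Prologue]). *On an elliptic curve such an integral is transcendental if the differential is of the second kind and not exact, and the cycle is nonzero in the homology of the curve.*

## 3. The main results and their consequences

We now state our three theorems and apply them to the S-duality conjecture.

### 3.1. The main results

For $1\le b\le p$ and $j\ge0$, put $e_b(j)=\#\{1\le s\le j:a_s<a_b\}$.

**Theorem 3.1.** *Define $h_j\in\mathbb Z[[q]]$ by $h_j=0$ for $j<0$, $h_0=1$, and*
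$$(1-q^j)\,h_j=\sum_{b=1}^pq^{e_b(j)}h_{j-b}\qquad(j\ge1).\tag{3.1}$$
*Then $Z_{X(p,k)}(q)=\lim_{i\to\infty}h_{pi}$.*

The growth of the coefficients is governed by the area
$$A=p\cdot\operatorname{area}\{(\xi,\eta)\in\mathbb R_{<0}^2:F(e^\xi,e^\eta)>1\}.$$

**Theorem 3.2.** *There is a real number $\beta=\beta(p,k)$ such that, as $t\to0^+$,*
$$\log Z_{X(p,k)}(e^{-t})=\frac At+\frac12\log\frac t{2\pi p}+\beta t+O(t^2).\tag{3.2}$$
*As $n\to\infty$,*
$$\chi(\mathrm{Hilb}^n(X(p,k)))\sim\frac1{2\pi n}\sqrt{\frac A{2p}}\;e^{2\sqrt{An}}.\tag{3.3}$$
*Moreover $A\ge\frac{\pi^2p}{3(p+1)}$, with equality exactly in the Gorenstein case.*

For $k=p-1$ the series is modular, so $\beta$ is rational. The other singularities behave differently.

**Theorem 3.3.** *There is an effectively computable absolute constant $p_0$ such that $\beta(p,k)$ is transcendental whenever $p\ge p_0$ and $k\ne p-1$. The number $\beta(3,1)$ is also transcendental.*

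### 3.2. The S-duality conjecture

**Corollary 3.4.** *For $p\ge p_0$, and for $p\le3$, the series $Z_{X(p,k)}$ is modular if and only if $X(p,k)$ is Gorenstein.*

*Proof.* The Gorenstein case is in [14]. In the other cases, compare Theorem 3.3 with (2.1). ∎

**Corollary 3.5.** *Let $(p,k)$ be one of the pairs in Theorem 3.3. Let $S$ be a quasi-projective surface with $N\ge1$ singular points of type $X(p,k)$, whose other singularities are simple. Then $Z_S$ is not modular. In particular, S-duality fails for $\mathbb P(1,1,3)$.*

*Proof.* Stratify the Hilbert schemes by support and localize with respect to the contracting torus on each local model, as in [5, 14]. This writes $Z_S$ as the product of the series of the smooth locus and the series of the local models. All factors other than $Z_{X(p,k)}^N$ are modular by [4, 7, 11]. So the coefficient of $t$ in $\log Z_S(e^{-t})$ lies in $N\beta(p,k)+\mathbb Q$. ∎

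The constant $p_0$ comes from error terms that we have not made explicit. We expect that there are no exceptions.

**Conjecture 3.6.** *The number $\beta(p,k)$ is transcendental for every $k\ne p-1$.*

## 4. Monomial ideals and the recursion

This section proves Theorem 3.1 and separates each exponent $e_b(j)$ into a linear part and a periodic part.

*Proof of Theorem 3.1.* Let $L_j$ be the $\mathcal O_X$-module spanned by the monomials $x_1^ux_2^v$ with $u+kv\equiv kj \bmod p$. Let $h_j$ count, by colength, its monomial submodules of finite colength that contain $x_2^j$. Then $h_0=1$. By torus localization, $Z_X$ counts monomial ideals of $L_0=\mathcal O_X$, so $Z_X=\lim h_{pi}$.

Let $I$ be counted by $h_j$, with $j\ge1$. It contains every monomial of $L_j$ with $v\ge j$. Let $a$ be the least value of $u$ among the monomials of $I$ with $v<j$, and let $b\in[1,p]$ satisfy $a\equiv kb$. Since $I$ is stable under $x_2^p$, we have $b\le j$ and $x_1^ax_2^{j-b}\in I$.

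The part of $I$ with $u\ge a$, divided by $x_1^a$, is an arbitrary submodule counted by $h_{j-b}$. The remaining monomials outside $I$ are those of $L_j$ with $u<a$ and $v<j$. If $a=a_b+pi$, there are $e_b(j)+ij$ of them. Summing over $b$ and $i\ge0$ gives (3.1). ∎

Let $\sigma$ be the $p$-periodic function on $\mathbb Z$ with
$$\sigma(0)=0,\qquad \sigma(s)-\sigma(s-1)=\frac{a_s}p-\frac{p-1}{2p},$$
and put $\varepsilon_b=-\sigma(-b)$. For $(a,b)\in\Lambda$ with $a,b>0$, let $N(a,b)$ be the number of points of $\Lambda$ in the open rectangle $(0,a)\times(0,b)$.

**Lemma 4.1.** *We have*
$$e_b(j)=\frac{a_bj}p+\varepsilon_b+\sigma(j-b)-\sigma(j),\tag{4.1}$$
$$N(a,b)=\frac{ab-a-b}p+1+2\varepsilon_b.\tag{4.2}$$

*Proof.* The indicator of $a_s<a_b$ is $(a_b+a_{s-b}-a_s)/p$. Summing over $s$ gives (4.1).

Let $0<b<p$. From $a_{-s}=p-a_s$ for $0<s<p$ we get $\sigma(-b)=\sigma(b)+1-(a_b+b)/p$. As $N(a_b,b)=e_b(b)$, this proves (4.2) for $(a_b,b)$. It also holds for $(p,p)$. Both sides increase by $b-1$ when $p$ is added to $a$, and by $a-1$ when $p$ is added to $b$. ∎

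For $m=(a,b)\in\mathcal S$ put $\delta(m)=\varepsilon_b+ab/(2p)$. Then $\delta(U)=\delta(V)=0$, and for the other elements
$$\delta(m)=\tfrac12\Big(N(a,b)-1+\frac{a+b}p\Big).\tag{4.3}$$

## 5. The mirror curve and its periods

This section studies the curve $F=1$. Its outcome is a pair of periods whose difference is zero or transcendental.

For a function $\phi$ on $\mathcal S$, write $\langle\phi\rangle=\sum_{m\in\mathcal S}\phi(m)\,m$. The letters $a,b$ also denote the two exponent functions. For a linear form $z$ in $a,b$, let $\partial_z$ be the derivation with $\partial_zm=z(m)m$. Thus $\partial_zF=\langle z\rangle$.

### 5.1. A torsion point

Let $C_E$ be the curve $F=E$ in $\operatorname{Spec}\mathbb C[\Lambda\cap\mathbb N^2]$, which is a quotient of the $(x,y)$-plane. Let $C$ be the smooth projective model of $C_1$. It is defined over $\mathbb Q$. Let $P,Q$ be the images of $(1,0)$ and $(0,1)$, and let $\gamma$ be the arc $x,y\ge0$ from $P$ to $Q$. Put
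$$f=\frac{U^{-1}-1}{V^{-1}-1}.$$

**Lemma 5.1.** *The curve $C$ is irreducible, and $\operatorname{div}f=(p+1)(P-Q)$. At every point at infinity of $C_E$ we have $f=1$.*

*Proof.* The polynomial $F$ is monic of degree $p$ in each of $x$ and $y$. So $U$ and $V$ both have a pole at every point at infinity, and $f=1$ there. Every component of $C$ therefore contains a zero of $U$. The only such zero is the smooth point $Q$, so $C$ is irreducible.

A point with $U=1$ has a representative with $x=1$, and $F(1,y)-1=y+\dots+y^p$. Hence $1-U$ has simple zeros at $P$ and at the points $P_\zeta=(1,\zeta)$ with $\zeta^p=1$, $\zeta\ne1$. By symmetry, $1-V$ has simple zeros at $Q$ and at the same $p-1$ points. Finally $V$ vanishes to order $p$ at $P$, and $U$ vanishes to order $p$ at $Q$. ∎

For $A_{p-1}$, the number $p+1$ is also the order of the root of unity in the formula of [5, 7].

### 5.2. The differentials

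On $C_E$ define the differential
$$d\tau=\frac{d\log V}{\langle a\rangle}=-\frac{d\log U}{\langle b\rangle}.$$
Put
$$\Delta=\frac{\langle a^2\rangle\langle b^2\rangle-\langle ab\rangle^2}{p^2},\qquad \Phi=\frac{\langle\delta\rangle^2}2+\frac\Delta{24}.$$
For a linear form $z$, define on $C$
$$\omega_z=\Big(\frac{\langle\delta^2\rangle}2-\partial_z\frac\Phi{\langle z\rangle}\Big)d\tau
=\Big(\frac12\Big\langle\Big(\delta-\frac{\langle\delta\rangle}{\langle z\rangle}z\Big)^2\Big\rangle-\frac1{24}\,\partial_z\frac\Delta{\langle z\rangle}\Big)d\tau .\tag{5.1}$$
The derivatives are taken on the ambient surface.

The vector field $\partial_z/\langle z\rangle-\partial_{z'}/\langle z'\rangle$ is a multiple of the Hamiltonian field $d/d\tau$, which is divergence free for $d\log x\wedge d\log y$. Hence, for any rational function $\Psi$,
$$\Big(\partial_z\frac\Psi{\langle z\rangle}-\partial_{z'}\frac\Psi{\langle z'\rangle}\Big)d\tau=\pm\,d\,\frac{\det(z,z')\,\Psi}{\langle z\rangle\langle z'\rangle},\tag{5.2}$$
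where the determinant is taken in a basis of $\Lambda$. So the forms $\omega_z$ differ by exact forms.

The polynomials $\langle\delta\rangle$, $\langle\delta^2\rangle$ and $\Delta$ vanish on $xy=0$, and $d\tau$ has simple poles at $P$ and $Q$. If $z(U),z(V)>0$, it follows that both summands on the right of (5.1) are regular along $\gamma$. By (5.2), their integrals over $\gamma$ do not depend on such a $z$.

Put $\omega=\omega_{a+b}$. Let $\Gamma$ be the preimage under $f$ of a general ray from $0$ to $\infty$. It consists of $p+1$ paths from $P$ to $Q$. Define
$$\alpha=\int_\gamma\omega,\qquad \alpha_0=\frac1{p+1}\int_\Gamma\omega .$$

**Proposition 5.2.** *The number $\alpha-\alpha_0$ is zero or transcendental.*

*Proof.* Apply Theorem 2.2 to the closed cycle $(p+1)\gamma-\Gamma$. ∎

We also need the vanishing of a first order period.

**Lemma 5.3.** $\int_\gamma\langle\delta\rangle\,d\tau=0$.

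*Proof.* Let $G$ be the sum of all monomials of $\Lambda$ with $a,b>0$. Then
$$G-1=\frac{F-1}{(1-U)(1-V)},\qquad G^2=\sum N(a,b)\,x^ay^b.$$
By (4.2),
$$G^2-G=\frac{(\partial_a\partial_b-\partial_a-\partial_b)G}p+\frac{2\langle\varepsilon_b\rangle}{(1-U)(1-V)}.$$
On $F=1$ this becomes
$$2\langle\delta\rangle=\frac{\langle a\rangle+\langle b\rangle}p-\frac{\langle a\rangle V}{1-V}-\frac{\langle b\rangle U}{1-U}.$$
So $2\langle\delta\rangle d\tau=d\log\frac{y(1-V)}{x(1-U)}$. The last fraction tends to $1$ at both ends of $\gamma$. ∎

## 6. Asymptotics of the recursion

In this section $(p,k)$ is fixed and $q=e^{-t}$. We prove Theorem 3.2 together with the following statement.

**Proposition 6.1.** $\beta-\alpha\in\mathbb Q$.

### 6.1. An approximate solution

Put $R_j=(q;q)_j\,q^{\sigma(j)}h_j$. By (4.1), the recursion becomes
$$R_j=\sum_{b=1}^pu_b(tj,t)\,R_{j-b},\qquad u_b(s,t)=e^{-a_bs/p-t\varepsilon_b}\prod_{i=1}^{b-1}(1-e^{-s+it}).$$
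For $j\ge1$ the coefficients are nonnegative, and they vanish when $b>j$.

We look for $\psi=\psi_0/t+\psi_1+t\psi_2$, with $\psi_i(0)=0$, such that
$$\sum_bu_b(s,t)\,e^{\psi(s-bt)-\psi(s)}=1+O(t^3e^{-s/p})\qquad(s\ge0).\tag{6.1}$$
Let $x=e^{-s/p}$, and let primes denote $d/ds$. At order $t^0$, the function $\kappa=e^{-\psi_0'}$ must satisfy
$$\sum_bx^{a_b}(1-x^p)^{b-1}\kappa^b=1 .$$
For each $x\in[0,1]$ this has a unique positive root, which is simple. In terms of $\gamma$, it is $\kappa=y/(1-U)$.

The orders $t$ and $t^2$ determine $\psi_1'$ and $\psi_2'$, after division by the positive quantity $\sum b\,x^{a_b}(1-x^p)^{b-1}\kappa^b$. So the $\psi_i'$ are analytic in $x$ near $[0,1]$. At $x=0$ only $u_p=1$ survives, so the $\psi_i'$ vanish there. The error in (6.1) is thus analytic in $(x,t)$ and divisible by $xt^3$. This proves (6.1).

By (6.1), the ratio $R_je^{-\psi(tj)}$ equals $1+O(t^3e^{-tj/p})$ times a convex combination of the preceding ratios. Hence
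$$R_j=e^{\psi(tj)}\,(1+O(t^2))\quad\text{uniformly in }j\ge0.\tag{6.2}$$
Now $Z_X=\lim R_{pi}/(q;q)_\infty$, and
$$-\log(q;q)_\infty=\frac{\pi^2}{6t}+\frac12\log\frac t{2\pi}-\frac t{24}+O(t^2).$$
So $\log Z_X$ has an expansion of the shape (3.2), with $\beta=\psi_2(\infty)-1/24$. The coefficient of $1/t$ is
$$\psi_0(\infty)+\frac{\pi^2}6=-\int_0^\infty\log y\,ds=A .$$

### 6.2. The next two coefficients

Put $\ell=\log(1-e^{-s})$. Removing the factor $(q;q)_j$ amounts, by Euler–Maclaurin summation, to writing
$$\psi_0'=\varphi_0'+\ell,\qquad\psi_1'=\varphi_1'+\ell'/2,\qquad\psi_2'=\varphi_2'+\ell''/12 .$$
Then $\varphi_0'=-\eta$, where $\eta=\log y$. The function $\varphi=\varphi_0/t+\varphi_1+t\varphi_2$ solves
$$\sum_{m\in\mathcal S}x^ae^{-t\varepsilon_b}e^{\varphi(s-bt)-\varphi(s)}\equiv1\pmod{t^3}.$$
Let $g=(\log m)'=-a/p+b\eta'$. The term indexed by $m$ is $m\exp(tX_1+t^2X_2+\cdots)$, where
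$$X_1=-\delta-\tfrac12bg-b\varphi_1',\qquad X_2=\tfrac16b^2g'+\tfrac12b^2\varphi_1''-b\varphi_2'.$$
Put
$$B=\langle b\rangle,\quad B_2=\langle b^2\rangle,\quad\rho=\langle\delta\rangle/B,\quad\tilde\delta=\delta-\rho b,\quad\nu=-B'/(2B).$$

Since $B'=\langle bg\rangle$, the equation $\langle X_1\rangle=0$ gives $\varphi_1'=\nu-\rho$. We have $d\tau=ds/B$, so Lemma 5.3 yields
$$\psi_1(\infty)=\tfrac12\log\frac{1-U}B\bigg|_P^Q=-\tfrac12\log p .$$
This completes the proof of (3.2).

*Proof of Proposition 6.1.* We now have $X_1=-\tilde\delta-b(g/2+\nu)$. Using $B_2'=\langle b^2g\rangle$ and $B_2''=\langle b^2(g^2+g')\rangle$, the equation $\langle X_1^2/2+X_2\rangle=0$ becomes
$$B\varphi_2'=\frac{\langle\tilde\delta^2\rangle}2+\frac{\langle b^2g'\rangle+6\nu'B_2}{24}+B\Big(\frac{\langle b\tilde\delta\rangle}{2B}+\frac{B_2'}{8B}+\frac{\nu B_2}{4B}\Big)'.$$

Next, $\Delta=B_2\langle g^2\rangle-\langle bg\rangle^2$ for any fixed value of $\eta'$. Therefore
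$$\partial_b\Delta=\langle b^3\rangle\langle g^2\rangle+B_2\langle bg^2\rangle-2B'B_2'.$$
Differentiating $\langle g\rangle=0$ and $B'=\langle bg\rangle$ gives $\langle g^2\rangle=-B\eta''$ and $\langle bg^2\rangle=B''-B_2\eta''$. Substitution yields
$$\partial_b\frac\Delta B=-\langle b^2g'\rangle-6\nu'B_2+4B\Big(\frac{\nu B_2}B\Big)'.$$

Comparing with (5.1), we see that $\varphi_2'\,ds-\omega_b$ is the differential of a function in $\mathbb Q(C)$. By (5.2), and because $\ell'=U/(1-U)$, we get $\psi_2'\,ds-\omega=dH$ with $H\in\mathbb Q(C)$. Both forms on the left are regular at the rational points $P$ and $Q$. So $H$ is regular there too, and $\psi_2(\infty)-\alpha=H(Q)-H(P)$ is rational. ∎

### 6.3. The coefficients and the lower bound

*Proof of (3.3).* Give $n$ the probability $\chi(\mathrm{Hilb}^nX)\,q^n/Z_X(q)$. By (3.2), the moment generating function of $(n-A/t^2)/\sqrt{2A/t^3}$ tends to that of the standard normal law. We claim that, for some $c>0$,
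$$\frac{|Z_X(qe^{i\theta})|}{Z_X(q)}\le\exp\big(-c\min(\theta^2/t^3,\,1/t)\big)\qquad(|\theta|\le\pi).\tag{6.3}$$

Put $v_j=|h_j(qe^{i\theta})|/h_j(q)$ and $\kappa_j=(1-q^j)/|1-q^je^{ij\theta}|$. By (3.1),
$$v_j\le\kappa_j\sum_b\pi_b(j)\,v_{j-b},\qquad \pi_b(j)=u_b(tj,t)R_{j-b}/R_j,\qquad\sum_b\pi_b(j)=1.$$
By (6.2), the $\pi_b(j)$ are bounded below by some $c'>0$ when $1\le tj\le3$. The numbers $M_j=\max(v_j,\dots,v_{j-p+1})$ are non-increasing, and for $1\le tj\le2$ we obtain
$$M_{j+p-1}\le\big(1-c'(1-\kappa_j)\big)M_{j-1}.$$
Multiply these inequalities along the best residue class modulo $p$. In this range $1-\kappa_j\gg1-\cos j\theta$, and the sum of $1-\cos j\theta$ over $1\le tj\le2$ is $\gg\min(\theta^2/t^3,1/t)$. This proves (6.3).

Take $t=\sqrt{A/n}$. Fourier inversion and dominated convergence show that the probability of $n$ is asymptotic to $(4\pi A/t^3)^{-1/2}$. Together with (3.2), this is (3.3). ∎

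*Proof of the lower bound for $A$.* For $0<x,y<1$, the rearrangement inequality gives
$$\sum_{b=1}^{p-1}x^{a_b}y^b\ge\sum_{b=1}^{p-1}x^{p-b}y^b,$$
strictly unless $k=p-1$. For $k=p-1$ the arc $\gamma$ is $x^p(1+u+\dots+u^p)=1$, with $u=y/x$. Hence
$$A=2\int_0^1\log\frac{1-u^{p+1}}{1-u}\,\frac{du}u=\frac{\pi^2p}{3(p+1)} .$$
This last area also occurs in [8]. ∎

## 7. The rational period

We compute $\alpha_0$ in two steps. A residue argument localizes it at the points $P_\zeta$, and a finite Fourier transform evaluates the resulting sum. From here on, all implied constants are absolute and effective.

**Proposition 7.1.** *The number $\alpha_0$ is rational. If $k\ne p-1$, then*
$$\alpha_0=-\frac p{24}-\frac p{p+1}\cdot\frac{l(l'-4)}{48}+O(1).$$

### 7.1. Localization

**Lemma 7.2.** *We have*
$$(p+1)\alpha_0=-\frac1{12}-p\sum_{\zeta\ne1}\frac\Phi{\langle a\rangle\langle b\rangle}(P_\zeta).$$

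*Proof.* Let $E\ne1$ be close to $1$, so that $C_E$ is smooth. Move $\Gamma$ along the vector field $\partial_{a+b}/\langle a+b\rangle$ to a chain $\Gamma_E'$ on $C_E$. Its endpoints $P_E,Q_E$ lie on $y=0$ and $x=0$. Taking the Lie derivative of $\Phi\,d\tau$ gives
$$\int_\Gamma\omega=\frac12\int_\Gamma\langle\delta^2\rangle\,d\tau-\frac d{dE}\bigg|_{E=1}\int_{\Gamma_E'}\Phi\,d\tau.\tag{7.1}$$

Let $\Gamma_E$ be the preimage of our ray under $f|_{C_E}$. For $\Psi=\Phi$ or $\langle\delta^2\rangle$, the form $\Psi\,d\tau$ is regular on the affine curve $C_E$. Its trace under $f$ can therefore have a pole only at $f=1$. The keyhole contour gives
$$\int_{\Gamma_E}\Psi\,d\tau=-\sum_{\infty}\operatorname{Res}\,(\Psi\log f\;d\tau),\tag{7.2}$$
where the sum is over the points at infinity and $\log1=0$.

The involution $m\mapsto UV/m$ preserves $\mathcal S$. So the outer edges of the Newton polygon of $F$ are reflections of the edges of the Hirzebruch–Jung polygon. In toric coordinates $(u,w)$ at infinity we thus have
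$$w^hF=u^i(1+u+\dots+u^n)+O(w),\qquad h\ge1.$$
The edge polynomial has simple roots, so $w$ is a local parameter on $C_E$. Also
$$d\tau=O(w^h)\frac{dw}w,\quad\log f=O(w),\quad\langle\delta^2\rangle=O(w^{-h}),\quad\Phi=O(w^{-2h}).$$
Hence (7.2) vanishes for $\Psi=\langle\delta^2\rangle$, and letting $E\to1$ shows that the first term of (7.1) is zero. Changing $E$ changes $u(w)$ by $O(w^h)$, and so changes $\Phi\log f\,d\tau$ by a regular form. Thus (7.2) is independent of $E$ for $\Psi=\Phi$.

It remains to compare the two chains. On $C_E$ the zeros of $1-U$ and $1-V$ separate from each other and from $P_E,Q_E$. So $\Gamma_E'-\Gamma_E$ is homologous to the sum of the following short arcs.

- The arc from $P_E$ to the nearby point with $U=1$. Here $\Phi\,d\tau\sim dy/24$, and $y$ runs from $0$ to $E-1$, to first order. This arc contributes $1/24$ to the derivative.
- The symmetric arc ending at $Q_E$, which also contributes $1/24$.
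- Near each $P_\zeta$, the arc from the point with $V=1$ to the point with $U=1$. Its $\tau$-length is $p(E-1)/(\langle a\rangle\langle b\rangle)$ to first order.

Inserting these contributions in (7.1) proves the lemma. ∎

### 7.2. Proof of Proposition 7.1

The sum in Lemma 7.2 is Galois invariant, so $\alpha_0\in\mathbb Q$. Now assume $k,k'\le p-2$.

At $P_\zeta$, the monomial $x^ay^b$ equals $\zeta^b=\zeta'^{\,a}$, where $\zeta'=\zeta^{k'}$. Put $n=1/(\zeta-1)$, $n'=1/(\zeta'-1)$ and $M=\langle ab\rangle$. Summation by parts gives
$$\langle b\rangle=p(1+n),\qquad\frac{\langle b^2\rangle}{\langle b\rangle}=p-2n,\qquad\langle\delta\rangle=\frac M{2p}+(1+n)(1+n').$$
The formulas for $a$ are the same, with $n'$ in place of $n$. Hence
$$\frac{p\,\Phi}{\langle a\rangle\langle b\rangle}=\frac{M^2(1-\zeta^{-1})(1-\zeta'^{-1})}{12p^3}+\frac M{2p^2}+\frac{(1+n)(1+n')}{2p}+\frac{(p-2n)(p-2n')}{24p}.$$
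Summing over $\zeta\ne1$, we have $\sum n=\sum n'=-(p-1)/2$, $\sum nn'=O(p^2)$ and $\sum M=-\sum_ba_bb=O(p^3)$. Therefore
$$(p+1)\alpha_0=-\frac{p^2}{24}-\frac D{12p^2}+O(p),\qquad D=\frac1p\sum_\zeta M^2(1-\zeta^{-1})(1-\zeta'^{-1}).\tag{7.3}$$

In what follows, arguments of functions are reduced to $[0,p)$. Put $g_i(a)=a\cdot((i-a)\bmod p)$. Orthogonality of characters gives
$$D=T(0,0)-T(k,1)-T(1,k')+T(k+1,k'+1),\tag{7.4}$$
where $T(i,j)=\sum g_i(a)g_j(b)$, summed over $\Lambda\cap[0,p)^2$.

For $0\le i<p$ one checks, separately for $a\le i$ and $a>i$, that
$$g_i(a)=\tfrac12\big(\theta_i(a)+\theta_i(i-a)\big),\qquad\theta_i(a)=a(p-a)+2ia-\tfrac12i(i+p).$$
The Fourier transform of $\theta_j$ is given by
$$\bar g_j:=\sum_b\theta_j(b)=\frac{p^3-p}6+\frac{pj(p-j-2)}2,\qquad\sum_b\theta_j(b)\zeta^b=2p\,\phi_j(\zeta),$$
where $\phi_j(\zeta)=n^2+(j+1)n$. Since $(i,j)\in\Lambda$, it follows that
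$$T(i,j)=\frac{\bar g_i\bar g_j}p+2p\sum_{\zeta\ne1}\phi_i(\zeta')\big(\phi_j(\zeta^{-1})+\zeta^{-j}\phi_j(\zeta)\big).$$
The first terms contribute to (7.4) the amount
$$-\frac{(k+k')p^3}6+\frac{p\,kk'}4\big((p-k)(p-k')-8p+4k+4k'\big)+O(p^3).\tag{7.5}$$

For the other terms we use $\phi_j(\zeta^{-1})=n^2+n-j(n+1)$ and $\zeta^{-1}\phi_j(\zeta)=\phi_{j-1}(\zeta)-j\zeta^{-1}$. The alternating sum of the four summands is then
$$-nn'-(kk'+1)n'-k'\zeta^{-1}\phi_k(\zeta')-k\,\zeta'^{-1}\phi_{k'}(\zeta)+(k+1)(k'+1)\zeta^{-1-k'}.$$
We have $\sum\zeta^{-1-k'}=-1$. Fourier inversion for $\theta_k(k)$ gives
$$\sum_{\zeta\ne1}\zeta^{-1}\phi_k(\zeta')=\frac{k(k+1)}2-\frac{p^2-1}{12},$$
and symmetrically for $k'$. So these terms contribute
$$p\,kk'(p-k-k')+\frac{(k+k')p^3}6+O(p^3).\tag{7.6}$$

Adding (7.5) and (7.6), we obtain
$$D=\frac{p\,kk'}4\big((p-k)(p-k')-4p\big)+O(p^3)=\frac{p^3\,l(l'-4)}4+O(p^3).$$
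Substituting this in (7.3) proves the proposition. ∎

## 8. The real period

We estimate $\alpha$ by cutting $\gamma$ into arcs, one for each edge of the Hirzebruch–Jung polygon. On each arc the monomials of that edge give the main term.

**Proposition 8.1.** *There is an absolute constant $c_0$ such that*
$$-c_0\log p\;\le\;\alpha+\frac r{24}\;\le\;c_0\,(\operatorname{mult}X+\log p).$$

Following (5.1), write $\alpha=\frac12I_\delta-\frac1{24}I_\Delta$. Here $I_\delta\ge0$, since its integrand is a sum of squares with positive weights. It suffices to prove
$$I_\Delta=r+O(\log p),\qquad I_\delta=O(\operatorname{mult}X+\log p).\tag{8.1}$$

### 8.1. The subdivision

Consider an edge with initial vertex $m_*$, primitive direction $d$ and lattice length $n$. Write each monomial as $m=m_*^zd^w$. Then $z\ge1$ on $\mathcal S$, and the elements with $z=1$ are those with $0\le w\le n$. The point $m_*d^{n+1}$ has $a<0$, so $w<(n+1)z$ on $\mathcal S$.

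Let $\mu$ and $\lambda$ be the values of $m_*$ and $d$ along $\gamma$. Since $(m_*,d)$ is a positive basis of $\Lambda$,
$$\Delta=\langle z^2\rangle\langle w^2\rangle-\langle zw\rangle^2,\qquad d\log m=(\langle z\rangle w-\langle w\rangle z)\,d\tau.\tag{8.2}$$
In particular, $\lambda$ increases from $0$ to $\infty$, and $d\tau\le d\lambda/\lambda$.

Suppose that $m_*=m_i\ne U$, and put $c=c_i\ge3$. The monomial $m_*^2$ is a product of powers of $U$ and $V$ with an element of $\mathcal S$ other than $m_*$. So $\mu+\mu^2\le1$, and $\mu<2/3$. The preceding edge has direction $d\,m_*^{2-c}$, and its linear form is $z+(c-2)w$. Along $\gamma$, the product of the two edge directions equals $1$ at a unique point. We call it the *junction* at $m_*$. There $\lambda^2=\mu^{c-2}$.

The junctions cut $\gamma$ into one arc for each edge, and the point $\lambda=1$ cuts that arc into two halves. Exchanging $x$ and $y$ exchanges first and second halves, so it is enough to treat a first half. On it $\lambda\le1$, and $\lambda^2\ge\mu^{c-2}$ if $m_*\ne U$.

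We have $\sum n=r+1$, summed over the edges. The coordinate $b$ equals $n$ at the end of the first edge, and each later edge multiplies it by at least $n+1$. Hence
$$\prod_{\text{edges}}(n+1)\le2p.\tag{8.3}$$

### 8.2. Moments

Put $K=1+\lambda+\dots+\lambda^n$. Then $\mu K\le1$, and $K$ is comparable to $\min(n+1,(1-\lambda)^{-1})$.

**Lemma 8.2.** *Let $0\le i,j\le4$. On a first half,*
$$\sum_{m\in\mathcal S,\ z\ge2}z^i\,m=O(1/K),$$
*and for $j\ge1$,*
$$\sum_{m\in\mathcal S,\ z\ge2}z^i|w|^j\,m=O(\sqrt\lambda\,K^{j-1}),\qquad\sum_{m\in\mathcal S,\ z=1}w^j\,m=O(\lambda K^j).$$

*Proof.* We have $\sum_{0\le w<(n+1)z}w^j\lambda^w=O((zK)^{j+1})$, with an extra factor $\lambda$ if $j\ge1$. This proves the last bound. If $\mu\le2/3$, it also bounds the terms with $z\ge2$ and $w\ge0$ by $O(\mu^2K^{j+1})=O(K^{j-1})$, again with a factor $\lambda$ if $j\ge1$.

Terms with $w<0$ occur only if $m_*\ne U$. For them $z=(c-2)|w|+z_-$ with $z_-\ge1$, and $m=\mu^{z_-}\lambda_-^{|w|}$, where
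$$\lambda_-=\mu^{c-2}/\lambda\le\min(\lambda,\mu^{(c-2)/2}).$$
Their total contribution is $O(\mu c^i\lambda_-)=O(\mu\sqrt\lambda)$, which suffices.

Finally let $\mu>2/3$. Then $m_*=U$, $K<3/2$ and $\lambda<1/2$. Every $m\ne U$ has $a<p$, which forces $z\le w$. So all the sums are $O(\lambda)$. ∎

### 8.3. Proof of Proposition 8.1

On the arc of each edge we use the linear form $z$ of that edge. By (5.2), this changes $I_\Delta$ by $O(c\,\Delta)$ and $I_\delta$ by $O(c\langle\delta\rangle^2)$ at each junction. At a junction $\lambda\le(2/3)^{(c-2)/2}$ and $K=O(1)$. So there $c\,\Delta=O(c\sqrt\lambda)=O(1)$.

Put $u=\langle w\rangle/\langle z\rangle$. By (8.2), $du/d\tau=\langle(w-uz)^2\rangle$. Lemma 8.2 shows that both this quantity and
$$\partial_z\frac\Delta{\langle z\rangle}=\frac{\langle z^3\rangle\langle w^2\rangle+\langle z^2\rangle\langle zw^2\rangle-2\langle zw\rangle\langle z^2w\rangle}{\langle z\rangle}-\frac{\Delta\langle z^2\rangle}{\langle z\rangle^2}$$
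are equal to $\langle w^2\rangle-\langle w\rangle^2+O(\sqrt\lambda\,K)$. The error integrates to at most a constant times
$$\int_0^1\sqrt\lambda\,K\,\frac{d\lambda}\lambda=O(\log(n+1)).$$
We have $u=O(1)$ at the start of the arc, and by symmetry $u=n+O(1)$ at its end. So the arc contributes $n+O(\log(n+1))$ to $I_\Delta$. By (8.3), the first part of (8.1) follows.

For the second part, note that $w\ge1-z$ on $\mathcal S$. The number $N(m)$ counts factorizations of $m$ into two elements of $\mathcal S$. So $N=0$ if $z=1$, and $N\le z(|w|+z)$ in general. By (4.3) and Lemma 8.2, $\langle\delta^2\rangle=O(K)$. By the Cauchy–Schwarz inequality, the integrand of $I_\delta$ is $O(\langle\delta^2\rangle)$, and each junction term is $O(c)$.

If $m_*=U$, all terms with $\delta\ne0$ have $w\ge1$. Then $\langle\delta^2\rangle=O(\sqrt\lambda K)$, and the half contributes $O(\log(n+1))$.

If $m_*\ne U$, the proof of Lemma 8.2 gives $1=\langle1\rangle=O(\mu)$ at the junction. So $\log(1/\lambda)=O(c)$ there, and the half contributes $O(\int K\,d\lambda/\lambda)=O(c+\log(n+1))$.

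The sum of $c$ over the junctions is $O(\operatorname{mult}X)$. This proves (8.1). ∎

## 9. Proof of Theorem 3.3

By Propositions 5.2, 6.1 and 7.1, the number $\beta$ is transcendental as soon as $\alpha\ne\alpha_0$. We check this inequality for large $p$ by the preceding estimates, and for $p=3$ by an exact calculation.

### 9.1. Singularities of large order

Let $k\ne p-1$. If $l'\ge4$, then $\alpha_0\le-p/24+O(1)$. Proposition 8.1 and Lemma 2.1 give
$$\alpha-\alpha_0\ge\frac{p-r}{24}-O(\log p)\ge\frac p{48}-O(\log p).$$

If $l'\le3$, then Lemma 2.1 and Proposition 8.1 give $\alpha=-J/(24l')+O(\log p)$. Since $l=p-J+l'$, Proposition 7.1 yields
$$\alpha-\alpha_0=O(\log p)+\begin{cases}-(p-J)/48,&l'=1,\\[2pt] J/48,&l'=2,\\[2pt] p/48+J/144,&l'=3.\end{cases}$$
The number $J$ is the sum of two integers, each at least $2$, whose product is $l'p+1$. So $J\le(p+5)/2$ if $l'=1$, and $J\ge2\sqrt{2p}$ if $l'=2$.

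In every case $|\alpha-\alpha_0|\gg\sqrt p$ for $p$ sufficiently large. This proves the first assertion of the theorem.

### 9.2. The cone over the twisted cubic

Let $(p,k)=(3,1)$ and $w=xy$. Then $F=U+V+w+w^2$ and $UV=w^3$. So $C$ is the genus one curve
$$(U-V)^2=W(w):=(1-w-w^2)^2-4w^3=(w^2+w+1)(w^2-3w+1).$$
Write $\sqrt W=U-V$. We have
$$d\tau=\frac{dw}{w\sqrt W},\qquad\delta(w)=-\frac16,\qquad\delta(w^2)=\frac23,\qquad\Delta=9w^3+(w+4w^2)(U+V).$$
For $z=a-b$, the field $\partial_z/\langle z\rangle$ is differentiation with respect to $U+V$ at fixed $w$. Hence (5.1) gives
$$\omega_{a-b}=\frac{1+15w-15w^2-10w^3-18w^4}{72\,W^{3/2}}\,dw
=d\Big(\frac{1+27w+57w^2+26w^3}{720\sqrt W}\Big)-\frac{13w^2-13w+9}{360\sqrt W}\,dw .$$

The only poles of the last differential are double poles at the two points at infinity. It has no residues there, since $\sqrt W=\pm(w^2-w+O(1))$. It is not exact: a primitive could be chosen as $\sqrt W$ times a polynomial, and its differential would have poles of order at least three.

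The cycle $4\gamma-\Gamma$ is nonzero in homology. Indeed, the holomorphic form $dw/\sqrt W$ has trace zero under $f$, so its integral over $\Gamma$ vanishes, while its integral over $\gamma$ is $\int_\gamma w\,d\tau>0$.

By (5.2) and Theorem 2.3, the number $4(\alpha-\alpha_0)$ is transcendental. This completes the proof of Theorem 3.3. ∎

## References

1. M. Aganagic, M. Cheng, R. Dijkgraaf, D. Krefl, C. Vafa, *Quantum geometry of refined topological strings*, JHEP 11 (2012), 019.
2. Y. Colin de Verdière, *Bohr–Sommerfeld rules to all orders*, Ann. Henri Poincaré 6 (2005).
3. S. Garoufalidis, C. Wheeler, *Periods, the meromorphic 3D-index and the Turaev–Viro invariant*, arXiv:2209.02843.
4. L. Göttsche, *The Betti numbers of the Hilbert scheme of points on a smooth projective surface*, Math. Ann. 286 (1990).
5. Á. Gyenge, *Hilbert schemes of points on some classes of surface singularities*, Ph.D. thesis, arXiv:1609.09476.
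6. Á. Gyenge, *Hilbert scheme of points on cyclic quotient singularities of type (p,1)*, arXiv:1603.02114.
7. Á. Gyenge, A. Némethi, B. Szendrői, *Euler characteristics of Hilbert schemes of points on simple surface singularities*, arXiv:1512.06848.
8. A. Holroyd, T. Liggett, D. Romik, *Integrals, partitions, and cellular automata*, arXiv:math/0302216.
9. A. Huber, G. Wüstholz, *Transcendence and linear relations of 1-periods*, Cambridge University Press, 2022; arXiv:1805.10104.
10. D. Kane, R. Rhoades, *A proof of Andrews' conjecture on partitions with no short sequences*, arXiv:1204.4738.
11. H. Nakajima, *Euler numbers of Hilbert schemes of points on simple surface singularities and quantum dimensions of standard modules of quantum affine algebras*, arXiv:2001.03834.
12. P. Popescu-Pampu, *The geometry of continued fractions and the topology of surface singularities*, Adv. Stud. Pure Math. 46 (2007).
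13. Th. Schneider, *Arithmetische Untersuchungen elliptischer Integrale*, Math. Ann. 113 (1937).
14. Y. Toda, *S-duality for surfaces with $A_n$-type singularities*, arXiv:1312.2300.
15. C. Vafa, E. Witten, *A strong coupling test of S-duality*, Nuclear Phys. B 431 (1994).
16. G. Wüstholz, *Algebraic groups, Hodge theory, and transcendence*, Proc. ICM Berkeley, 1986.
17. D. Zagier, *The dilogarithm function*, in Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007.

## Summary

For every cyclic quotient surface singularity, the Euler characteristics of the Hilbert schemes of points are computed by a positive recursion and satisfy a Hardy–Ramanujan formula. The next term in the expansion of their generating series at $q=1$ is a period of an explicit curve, along a path whose endpoints differ by a torsion point. This period is transcendental for all but finitely many non-Gorenstein singularities, and for the cone over the twisted cubic. Hence, up to finitely many possible exceptions, a cyclic quotient singularity satisfies S-duality exactly when it is Gorenstein.
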